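\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Sharp Correlation Thresholds for Robust Distributed Compression of Symmetrically Correlated Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $\ell$ separate encoders observe exchangeable Gaussian sources with correlation coefficient $\rho_S$, and that a decoder estimates the underlying exchangeable Gaussian signals in mean square. We determine for which $\rho_S$ the Gaussian Berger--Tung rate is optimal for every signal-noise decomposition of the sources. It is optimal at all distortions if and only if $-1/(\ell-1+\sqrt{\ell(\ell-1)})\le\rho_S\le1/(1+\sqrt{\ell})$, and at all sufficiently low distortions if and only if $-1/\ell\le\rho_S\le1/2$. In particular, we obtain the minimum sum rate for reconstructing the difference of two positively correlated Gaussian sources of equal variance when $\rho_S\le\sqrt2-1$. The converse extends to the robust setting. Whenever it shows that every $k$ encoders operate optimally, it also gives, with no further condition, the minimum distortion attainable from any larger set of encoders.
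\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} a group of sensors that separately compress noisy measurements for a fusion center, which may hear from only some of them. For Gaussian measurements, the standard architecture is vector quantization followed by binning \cite{Berger,Tung}. It is optimal for the CEO problem \cite{Oohama} and the two-encoder problem \cite{WTV}. It can fail, however, when the decoder needs only a function of the sources \cite{KM}. For the difference of two strongly positively correlated Gaussian sources, lattice codes do better \cite{KP}. The minimum sum rate of that problem is known within one bit \cite{Wagner}. For a weighted difference, the Berger--Tung rate is known to be tight when the weights are sufficiently unequal and the distortion is large enough \cite{YX}.

Wang, Xie, Zhang, and Chen \cite{WXZC} studied $\ell$ encoders with exchangeable signals and noises. Extending the method of \cite{WCW}, they gave sufficient conditions for the Berger--Tung rate to be optimal. They also determined, under additional conditions when $\rho_S<0$, the distortion attainable from $j\ge k$ encoders when every $k$ encoders operate optimally. Zhou \emph{et al.} \cite{Zhou} evaluated the lower bound of \cite{WXZC} in closed form, and the matching region they found is the same. If the signals have no component in the dominant eigenspace of the sources, these conditions fail at every distortion, however weak the nonzero correlation. The difference problem is of this type.

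Our main results are the following.
\begin{enumerate}
\item We find the exact range of correlations over which the Berger--Tung rate is optimal for all signals, both at all distortions and at low distortions. The low-distortion question is thereby settled for every signal and every nonsingular source covariance.
\item We enlarge the matching region of \cite{WXZC,Zhou} for general signals, and remove the additional conditions from the robust result.
\end{enumerate}

The converse writes the rate as an integral of Fisher informations \cite{GSV}. To estimate a component of the source that the decoder was never asked to reproduce, we run the decoder on some true messages and some messages simulated from side information. This is a lossy counterpart of the degradedness argument for the modulo-sum problem in \cite[Ex.~16.23]{CK} and \cite{NW}. The scheme that establishes the low-distortion threshold is of the Ahlswede--Han type \cite{AH} and gains on a rare event. Tsujino and Watanabe \cite{TW} used a similar comparison of exponents for the lossless binary problem.

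Section~\ref{sec:main} contains the definitions and the results. Sections~\ref{sec:conv} and~\ref{sec:ach} contain the proofs, and Section~\ref{sec:conc} discusses what remains open.

Notation: The all-one column vector is $\mathbf 1$, and $S_A=(S_i)_{i\in A}$. For random arrays formed from a block of length $n$, $\langle F,G\rangle$ is $1/n$ times the expected Euclidean inner product, and $\|F\|^2=\langle F,F\rangle$. Logarithms are natural.

\section{Problem Definitions and Main Results}\label{sec:main}

Let $X$ and $Z$ be independent zero-mean Gaussian vectors in $\mathbb R^\ell$, $\ell\ge2$, and let $S=X+Z$. For $*\in\{X,Z,S\}$, the covariance matrix $\Gamma_*$ has diagonal entries $\gamma_*$ and off-diagonal entries $\rho_*\gamma_*$. We assume $\gamma_X>0$ and $\Gamma_S\succ0$. Encoder $i$ maps $n$ i.i.d. copies of $S_i$ to a message $M_i$ in a finite set $\mathcal C_i$.

\begin{definition}
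A tuple $(r,d_k,\dots,d_\ell)$ belongs to $\mathcal{RD}_k$ if, for every $\epsilon>0$, there are $n$ and encoders such that
\begin{align*}
\frac1{kn}\sum_{i\in A}\log|\mathcal C_i|&\le r+\epsilon,&&|A|=k,\\
\frac1{|A|}\big\|X_A-\E[X_A|M_A]\big\|^2&\le d_{|A|}+\epsilon,&&|A|\ge k.
\end{align*}
Let $r^{(\ell)}(d_\ell)=\min\{r:(r,d_\ell)\in\mathcal{RD}_\ell\}$.
\end{definition}

Fix $k\in\{2,\dots,\ell\}$. The leading $k\times k$ submatrices of $\Gamma_S$ and $\Gamma_X$ act as scalars on the span of $\mathbf 1$ and on its orthogonal complement. Label these subspaces $+$ and $-$, respectively, if $\rho_S\ge0$, and in the opposite order if $\rho_S<0$. Denote their projections by $\Pi_\pm$ and their dimensions by $k_\pm$. Denote the corresponding eigenvalues by $\lambda_+\ge\lambda_-$ for $S$ and by $\lambda_{X,\pm}$ for $X$. Put
\[
D_k(q)=\gamma_X-\frac1k\sum_\pm\frac{k_\pm\lambda_{X,\pm}^2}{\lambda_\pm+q},\qquad d^{(k)}_{\min}=D_k(0),
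\]
and define $D_j$ in the same way for other sizes $j$. For $d_k\in(d^{(k)}_{\min},\gamma_X)$, let $q>0$ solve $D_k(q)=d_k$, and set
\[
\overline r^{(k)}(d_k)=\frac1{2k}\sum_\pm k_\pm\log\Big(1+\frac{\lambda_\pm}q\Big),\qquad d^{(k)}_j(d_k)=D_j(q).
\]
By \cite[Theorem 2, Part 1]{WXZC},
\begin{equation}\label{eq:BT}
\big(\overline r^{(k)}(d_k),d^{(k)}_k(d_k),\dots,d^{(k)}_\ell(d_k)\big)\in\mathcal{RD}_k.
\end{equation}

We begin with the case $k=\ell$.

\begin{theorem}\label{thm:1}
\begin{enumerate}
\item Given $\Gamma_S$, the equality $r^{(\ell)}(d_\ell)=\overline r^{(\ell)}(d_\ell)$ holds for every decomposition $\Gamma_S=\Gamma_X+\Gamma_Z$ as above and every $d_\ell\in(d^{(\ell)}_{\min},\gamma_X)$ if and only if
\begin{equation}\label{eq:range1}
-\frac1{\ell-1+\sqrt{\ell(\ell-1)}}\le\rho_S\le\frac1{1+\sqrt\ell}.
\end{equation}
\item Given $\Gamma_S$ and $\Gamma_X$, this equality holds for all $d_\ell$ sufficiently close to $d^{(\ell)}_{\min}$ if and only if $\lambda_{X,+}>0$ or
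\begin{equation}\label{eq:range2}
-\frac1\ell\le\rho_S\le\frac12.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\ell=2$, $\gamma_S=1$, $\rho_S>0$, and suppose that $S_1-S_2$ is to be reconstructed with mean squared error $D<2(1-\rho_S)$. This is the case $\Gamma_X=\lambda_-\Pi_-$. By Theorem~\ref{thm:1}, the minimum sum rate is
\[
\frac12\log\frac{(1+\rho_S+q)(1-\rho_S+q)}{q^2},\qquad\text{where}\quad D=\frac{2(1-\rho_S)q}{1-\rho_S+q},
\]
for all $D$ if $\rho_S\le\sqrt2-1$, and for all small $D$ if $\rho_S\le1/2$. Neither constant can be increased.
\end{remark}

Theorem~\ref{thm:1} follows from the next two results. Write $\varphi(\lambda)=\lambda/(\lambda+q)$ and $b_\pm=\lambda_{X,\pm}^2/(\lambda_\pm+q)^2$. For $\kappa\ge1$, let $\mathsf C(\kappa)$ be the condition
\[
k_-b_-\big(\varphi(\lambda_+)-\varphi(\kappa\lambda_-)\big)\le b_+\big(k_+\varphi(\kappa\lambda_-)+k_-\varphi(\lambda_-)\big).
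\]
It becomes weaker as $\kappa$ grows, and it holds for every signal when $\lambda_+/\lambda_-\le\kappa$.

\begin{theorem}\label{thm:2}
There is a constant $\epsilon_k>0$, depending only on $k$, with the following property. Let $d_k\in(d^{(k)}_{\min},\gamma_X)$, and suppose that either
\begin{enumerate}
\item[a)] $\mathsf C(1+\sqrt{k/k_+})$ holds, or
\item[b)] $\mathsf C(k+1)$ holds and $q\le\epsilon_k\lambda_-$.
\end{enumerate}
Then every $(r,d_k,\dots,d_\ell)\in\mathcal{RD}_k$ satisfies $r\ge\overline r^{(k)}(d_k)$. If $r=\overline r^{(k)}(d_k)$, then $d_j\ge d^{(k)}_j(d_k)$ for all $j\in\{k,\dots,\ell\}$.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $k=\ell$ and $\lambda_{X,+}=0$.
\begin{enumerate}
\item If $\lambda_+/\lambda_->1+\sqrt{k/k_+}$, then $r^{(\ell)}(d_\ell)<\overline r^{(\ell)}(d_\ell)$ for all $d_\ell$ sufficiently close to $\gamma_X$.
\item If $\lambda_++q>(\ell+1)(\lambda_-+q)$, then $r^{(\ell)}(d_\ell)<\overline r^{(\ell)}(d_\ell)$.
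\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{thm:1}, note that for $k=\ell$ the ranges (\ref{eq:range1}) and (\ref{eq:range2}) are $\lambda_+/\lambda_-\le1+\sqrt{k/k_+}$ and $\lambda_+/\lambda_-\le k+1$. Moreover, $\mathsf C(1)$ holds for small $q$ if $\lambda_{X,+}>0$, and $\Gamma_X=\lambda_-\Pi_-$ is always an admissible signal.

\begin{remark}
Conditions i) and ii) of \cite[Theorem 2]{WXZC} are exactly $\mathsf C(1)$. For $\rho_S<0$, the bound on $d_j$ in that theorem requires two further inequalities. Theorem~\ref{thm:2} shows that these can be dropped.
\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:conv}

We use standard facts about Gaussian spaces \cite{Janson}. A square-integrable function is the orthogonal sum of its Wiener chaos components, which are indexed by their \emph{degree}. The degree is preserved by law-preserving linear substitutions and by conditioning on jointly Gaussian variables. Mehler's formula says that replacing a standardized variable by a copy with correlation $\rho$ multiplies inner products of degree $l$ in that variable by $\rho^l$. We also use the Gaussian Poincar\'e inequality, and Gebelein's theorem that the maximal correlation of jointly Gaussian vectors is their largest linear correlation.

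\subsection{An Integral Representation of the Rate}

Fix a code and $k$ of its encoders. From now on $S$ denotes their source block, $\Gamma$ its per-letter covariance, and $M$ their messages. A \emph{level} is a matrix $\Sigma=\sigma_+\Pi_++\sigma_-\Pi_-$ with $0\le\sigma_\pm\le\lambda_\pm$, also written $(\sigma_+,\sigma_-)$. Let $Y$ be memoryless side information, jointly Gaussian with $S$, such that $\Cov(S|Y)=\Sigma$ per letter. Let $\mu=\E[S|Y]$. Define
\begin{align*}
J_\pm(\Sigma)&=\frac{\|\Pi_\pm\E[S-\mu|M,Y]\|^2}{k_\pm\sigma_\pm^2}\qquad(\sigma_\pm>0),\\
\theta_\pm(\Sigma)&=(\sigma_\pm+q)^2J_\pm(\Sigma)-(\sigma_\pm+q),\\
\Delta(\Sigma)&=\frac2nH(M|Y)-\sum_\pm k_\pm\log\Big(1+\frac{\sigma_\pm}q\Big).
\end{align*}
These depend on $Y$ only through $\Sigma$. Put
\[
w(\sigma)=(\sigma+q)^{-2},\qquad\Omega(\Sigma)=\sum_\pm k_\pm\int_0^{\sigma_\pm}w=\frac1q\sum_\pm k_\pm\varphi(\sigma_\pm).
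\]
Since $\E[X|S]=\sum_\pm(\lambda_{X,\pm}/\lambda_\pm)\Pi_\pm S$, the distortion of these $k$ encoders equals
\begin{equation}\label{eq:dist}
D_k(q)-\frac1k\sum_\pm k_\pm b_\pm\theta_\pm(\Gamma).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item We have $\Delta(0)\ge0$. Along any coordinatewise monotone polygonal path between $\Sigma'$ and $\Sigma\succeq\Sigma'$,
\[
\Delta(\Sigma)\ge\Delta(\Sigma')+\int_{\Sigma'}^{\Sigma}\sum_\pm k_\pm\theta_\pm\,w(\sigma_\pm)\,d\sigma_\pm.
\]
\item We have
\begin{equation}\label{eq:var}
k_\pm\theta_\pm(\Sigma)=\max_e\Big\{k_\pm q+\frac{2q}{\sigma_\pm}\langle e,S-\mu\rangle-\|e\|^2\Big\},
\end{equation}
where $e=\Pi_\pm e$ and $\Pi_\pm S+e$ is a function of $(M,Y)$.
\item If $e$ attains (\ref{eq:var}) and $Y'$ is a refinement of $Y$ at level $\Sigma'\preceq\Sigma$, then
\[
\theta_\pm(\Sigma')-\theta_\pm(\Sigma)\ge\frac{\|\E[e|Y']\|^2}{k_\pm}\ge\frac{\sigma_\pm-\sigma'_\pm}{(\sigma_\pm+q)^2}\,\theta_\pm(\Sigma)^2.
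\]
\item At level $(\sigma,\sigma)$, $\theta_+$ and $\theta_-$ have a common value $\theta_0(\sigma)$. It is the average of $k$ numbers, the $i$th of which depends only on encoder $i$, $\sigma$, $q$, and $\gamma_S$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) Add to $Y$ an observation of $\Pi_\pm S$ in white Gaussian noise. Apply the I-MMSE relation \cite{GSV} with and without conditioning on $M$, and subtract. The derivative of $H(M|Y)/n$ in $\sigma_\pm$ is then $k_\pm J_\pm/2$. At $\sigma_\pm=0$, use the fact that conditioning reduces entropy.

2) In terms of $f=e+\Pi_\pm(S-\mu)$, the objective is
\[
2(1+q/\sigma_\pm)\langle f,S-\mu\rangle-\|f\|^2-k_\pm(\sigma_\pm+q).
\]
It is maximized by $f=(1+q/\sigma_\pm)\Pi_\pm\E[S-\mu|M,Y]$.

3) Gaussian regression gives $\langle e,S-\mu'\rangle/\sigma'_\pm=\langle e,S-\mu\rangle/\sigma_\pm$. Using $e-\E[e|Y']$ at level $\Sigma'$ proves the first inequality. For the second, project $e$ onto $\Pi_\pm(\mu'-\mu)$ and note that $\langle e,S-\mu\rangle=k_\pm\sigma_\pm\theta_\pm/(\sigma_\pm+q)$.

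4) Given $Y$, the pairs $(S_i,M_i)$ are independent. Hence the terms $\E[S_i-\mu_i|M,Y]=\E[S_i-\mu_i|M_i,\mu_i]$ are orthogonal. Finally, $\Pi_\pm$ has constant diagonal $k_\pm/k$.
\end{IEEEproof}

We refer to Part 3) as \emph{monotonicity}. The core of the converse is the following statement.

\begin{proposition}\label{prop}
There is $q_k>0$ with the following property. Suppose $\Gamma=(\kappa,1)$, where either a) $\kappa=1+\sqrt{k/k_+}$, or b) $\kappa=k+1$ and $q\le q_k$. For every sufficiently small $\sigma_*>0$, there is $c\in(0,\Omega(\Gamma))$, independent of $n$ and of the code, such that
\[
\Delta(\Gamma)\ge\Omega(\Gamma)\theta_-(\Gamma)+c\big(\theta_0(\sigma_*)-\theta_-(\Gamma)\big).
\]
\end{proposition}

\subsection{Reduction to Proposition \ref{prop}}

Let $\kappa$ be the constant in the relevant case of Theorem~\ref{thm:2}, and let $\epsilon_k=q_k/(k+1)$. Choose $\sigma_*$ small, and in particular below the least eigenvalue of $\Gamma_S$. Abbreviate $\Delta$, $\Omega$, and $\theta_\pm$ for their values at $\Gamma$. Put $\theta_*=\theta_0(\sigma_*)$, so that $\theta_*\ge\theta_\pm$. Let $\lambda=\min\{\lambda_+,\kappa\lambda_-\}$ and $\Omega_0=k_+\int_\lambda^{\lambda_+}w$.

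Follow the path $\Gamma\to(\lambda,\lambda_-)\to(\lambda,\lambda/\kappa)$. Given the side information at its endpoint, the source is a known shift of a Gaussian source with covariance $(\lambda,\lambda/\kappa)$. The shift can be absorbed into the encoders. We may therefore rescale, apply Proposition~\ref{prop}, and average over the shift. Together with Lemma~\ref{lem:basic}, this gives
\begin{equation}\label{eq:B1}
\Delta\ge\Omega_0\theta_++(\Omega-\Omega_0)\theta_-+c\,(\theta_*-\theta_-+\Omega_0\theta_+^2)
\end{equation}
for some $c>0$ independent of the code. The path $\Gamma\to(\lambda_-,\lambda_-)\to0$ gives, after decreasing $c$ if necessary,
\begin{equation}\label{eq:B2}
\Delta\ge\Omega\theta_++c\,(\theta_*-\theta_+).
\end{equation}
Condition $\mathsf C(\kappa)$ says that $\Omega_0/\Omega\le k_+b_+/(k_+b_++k_-b_-)$. Hence, for a suitable $\alpha\in[0,1]$, a convex combination of (\ref{eq:B1}) and (\ref{eq:B2}) reads
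\begin{equation}\label{eq:B3}
\Delta\ge\Omega\bar\theta+c\alpha(\theta_*-\theta_+)+c(1-\alpha)(\theta_*-\theta_-+\Omega_0\theta_+^2),
\qquad\bar\theta=\frac{\sum_\pm k_\pm b_\pm\theta_\pm}{\sum_\pm k_\pm b_\pm}.
\end{equation}

Now take codes for $(r,d_k,\dots,d_\ell)$ with $\epsilon\to0$. We have $\Delta\le2k(r-\overline r^{(k)}(d_k))+o(1)$, and $\bar\theta\ge-o(1)$ by (\ref{eq:dist}). Thus $r\ge\overline r^{(k)}(d_k)$.

If equality holds, each term on the right of (\ref{eq:B3}) tends to zero. It follows that $\theta_*\to0$. Indeed, for $\alpha>0$ we get $\theta_*-\bar\theta\to0$. For $\alpha=0$ we get $\Omega_0\theta_+\to0$, hence $\theta_-\to0$, and also $\theta_*-\theta_-\to0$.

This holds for every set of $k$ encoders. By Part 4) of Lemma~\ref{lem:basic} and averaging, $\theta_0(\sigma_*)\to0$ for every set of $j\ge k$ encoders, with the same $q$. Monotonicity and (\ref{eq:dist}), applied to these $j$ encoders, give $d_j\ge D_j(q)$. It remains to prove Proposition~\ref{prop}.

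\subsection{Estimators Built from Simulated Messages}

Assume $\Gamma=(\kappa,1)$, and put $K=k-1$ and $p=k_-/k$. If $k=2$, we may change the sign of $S_2$ and assume $\rho_S>0$. Thus either $k_+=1$ and $\rho_S>0$, or $k_+=K\ge2$ and $\rho_S<0$.

Let $h$ attain (\ref{eq:var}) for $\theta_-(\Gamma)$. It is a zero-mean function of $S$ with $h=\Pi_-h$. Any vector $z=\Pi_-z$ satisfies
\begin{equation}\label{eq:coord}
z_i^2\le p|z|^2.
\end{equation}
Monotonicity gives the \emph{direct bound}
\begin{equation}\label{eq:direct}
k_-\big(\theta_-(\Sigma)-\theta_-(\Gamma)\big)\ge\|\E[h|Y]\|^2.
\end{equation}
The next lemma lets us use $h$ to bound $\theta_+$ as well.

\begin{lemma}\label{lem:transfer}
Let $L_1,\dots,L_k$ be bounded linear maps from $L^2(S)$ to $L^2(S,Y)$ that preserve degree and send functions of $M$ to functions of $(M,Y)$. Suppose that, letter by letter, $L_iS_i=S_i-\mu_i$ and $L_iS_{i'}=0$ for $i'\ne i$. With $\psi=(L_ih_i)_{i\le k}$,
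\[
k_-\big(\theta_\pm(\Sigma)-\theta_-(\Gamma)\big)\ge-\mathcal E_\pm,\qquad
\mathcal E_\pm=\frac{k}{k_\pm p}\|\Pi_\pm\psi\|^2-\|h\|^2.
\]
\end{lemma}

\begin{IEEEproof}
Since $h+\Pi_-S$ is a function of $M$, the vector $\psi+p(S-\mu)$ is a function of $(M,Y)$. So $e=\Pi_\pm\psi/p$ is feasible in (\ref{eq:var}). Only the part of $h(t)$ that is linear in $S(t)$ contributes to the linear terms. If this part is $HS(t)$, then $H=\Pi_-H$, and its contributions to $\langle h,S\rangle/k_-$ and to $\langle e,S-\mu\rangle/(k_\pm\sigma_\pm)$ both equal $\tr H/(nk_-)$. The linear terms therefore cancel when the two instances of (\ref{eq:var}) are compared.
\end{IEEEproof}

With $\Phi=\|\psi\|^2/p$, we have
\begin{equation}\label{eq:trace}
k_+\mathcal E_++k_-\mathcal E_-=k(\Phi-\|h\|^2).
\end{equation}

We now construct the maps $L_i$. For a nonempty proper subset $A$ of $\{1,\dots,k\}$, let $\zeta=\sum_{i\in A}S_i$ and $\hat\zeta=\E[\zeta|Y]$. Define the per-letter quantities
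\[
v=\frac{\Var\,\hat\zeta}{\Var\,\zeta},\qquad
v_0=\frac{\Var\,\E[\zeta|S_{A^c}]}{\Var\,\zeta},\qquad
\omega=\frac{v_0(1-v)}{v(1-v_0)}.
\]

\begin{lemma}\label{lem:sim}
If $v\ge v_0$, one can generate $S'$ from $\hat\zeta$ and independent Gaussian noise so that $(S_A,S')$ has the law of $S$. The map $T_AF=\E[F(S_A,S')|S,Y]$ is a degree-preserving contraction with the following properties.
\begin{enumerate}
\item It sends functions of $M$ to functions of $(M,Y)$. It fixes functions of $S_A$, and sends functions of $S_{A^c}$ to functions of $Y$.
\item If $\E[F|S_A]=0$, then $\E[T_AF|S_A]=0$ and $\|T_AF\|^2\le\omega\|F\|^2$.
\item If $i\notin A$ and $g(S_i)$ has degree $m$, then $|\langle g,T_AF\rangle|\le\beta^{m/2}\|g\|\|F\|$, where $\beta=1-(1-\omega)\Var(S_i|S_A)/\Var\,S_i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sim}.
\end{IEEEproof}

Let $\mathcal PF=F-\E[F|Y]$. Unless stated otherwise, we take $L_i=\mathcal PT_{\{i\}}$. This is available whenever the diagonal entry $s$ of $\Sigma$ is at most the conditional variance of $S_i$ given the other sources. Then $\psi_i$ is a function of $(S_i-\mu_i,\mu_i)$, and each of its terms has positive degree in $S_i-\mu_i$. At a level $(\sigma,\sigma)$ the $\psi_i$ are orthogonal, so $\mathcal E_\pm=\Phi-\|h\|^2$.

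Inserting these bounds into Part 1) of Lemma~\ref{lem:basic}, along a path from $\Gamma$ to $0$, bounds $k_-(\Delta-\Omega\theta_-)$ from below by a quadratic form in $h$. This form is a sum over degrees, so we may assume that $h$ has a single degree $m\ge1$. We call positive contributions \emph{gains} and negative ones \emph{losses}.

To obtain the term $c(\theta_0(\sigma_*)-\theta_-)$, we reserve a fraction $\varepsilon$ of the weight on the part of the path where $\sigma_+\le\sigma_*$. For that fraction we use $\theta_\pm\ge\theta_0(\sigma_*)$. It suffices to prove that the remaining gains cover the losses.

\subsection{Proof of Proposition \ref{prop}, Case a)}

Let $\tau=\sqrt{k_+/k}$, so that $\kappa=1+1/\tau$. Take $\sigma_*\le1/2$, and take $\varepsilon$ so small that $(1-\varepsilon)w(\sigma_*)\ge w(1)$. Every gain below has weight at least $w(1)$, and every loss has weight at most $w(1)$. We may therefore replace all weights by $1$.

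Write $S=U+W$, where $U$ and $W$ are independent with covariances $(\kappa-1)\Pi_+$ and $I$. Then $\Var\,U_i=\tau$. Decompose $h=\sum_Ah_A$, where $h_A$ collects the chaos terms in $(U,W)$ that involve exactly the $W_i$ with $i\in A$. Let $N_\nu=\sum_{|A|=\nu}\|h_A\|^2$. Write $N_1=\sum_{l=1}^mC_l$, where $C_l$ comes from the terms of degree $l$ in $W_i$.

\begin{lemma}\label{lem:norm}
If $s\le1$, then $\Phi\le\sum_l(1-(1-s)^l)C_l$. At $s=1$, the terms of degree $l$ in $S_i-\mu_i$ contribute at most $C_l$ to $\Phi$. If $s\ge1$, then
\[
\Phi\le N_1+(s-1)C_1+s\sum_{\nu\ge2}\nu a^{\nu-1}N_\nu,
\]
where $a\in[0,1]$ is determined by
\begin{equation}\label{eq:a}
s-1=\frac{\tau a}{a+K\tau}\quad(k_+=1),\qquad s-1=\frac{\tau Ka}{\tau+Ka}\quad(k_+=K).
\end{equation}
The value $a=1$ corresponds to the largest admissible $s$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:norm}.
\end{IEEEproof}

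\subsubsection{The paths}
If $k_+=1$, put $y=\tau/(1+K\tau)$ and $u_*=(\sqrt k-y)/K$. Then
\begin{equation}\label{eq:params}
ky<1,\qquad y\le\tau\le u_*\le\min\{1,2\tau\},\qquad Ku_*^3\le1.
\end{equation}
For the upper bounds, note that $u_*=1$ for $k=2$, $u_*=\sqrt3-1$ for $k=3$, and $u_*\le\sqrt k/K$ in general. We use the path
\[
(\kappa,1)\to(\kappa,1-u_*+y)\to(\kappa-y,1-u_*)\to(1-u_*,1-u_*)\to0.
\]
\begin{itemize}
\item On the first leg, use (\ref{eq:direct}).
\item On the second leg, $s-1$ decreases from $y$ to $0$, and $w(\sigma_-)\ge w(\sigma_+)$. Use Lemma~\ref{lem:transfer} for both signs with the common weight $w(\sigma_+)$, so that (\ref{eq:trace}) applies. Use (\ref{eq:direct}) for the remaining weight on $\theta_-$.
\item On the third leg, while $\sigma=\sigma_+\ge1$, use monotonicity to pass to the level $(\sigma,1-u)$, where $u=(\sigma-1)/K\le u_*$. There $s=1$. Apply Lemma~\ref{lem:transfer}.
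\item Once $\sigma=\sigma_+\le1$, pass to $(\sigma,\sigma)$ and apply Lemma~\ref{lem:transfer}.
\end{itemize}

If $k_+=K\ge2$, we use the path $(\kappa,1)\to(\kappa,0)\to0$, with (\ref{eq:direct}) on the first leg. On the second leg, apply Lemma~\ref{lem:transfer} at $(\sigma,\sigma)$ if $\sigma\le1$, and at $(\sigma,\max\{k-K\sigma,0\})$ if $\sigma\ge1$. In the latter range, $s=\max\{1,\tau^2\sigma\}$. Its largest value $\tau+\tau^2$ corresponds in (\ref{eq:a}) to
\[
a_*=1+\tau-1/\tau<1,
\]
so the estimators are available. Moreover,
\begin{equation}\label{eq:sint}
\int_1^\kappa(s-1)\,d\sigma=a_*^2/2.
\end{equation}

\subsubsection{Degree one}
Different input and output letters contribute additively, so it suffices to consider $h=HS$ with $H=\Pi_-H$. Then $\psi_i=H_{ii}(S_i-\mu_i)$. Write $H=\bar H\Pi_-+H'$ with $\tr H'=0$. By permutation symmetry, these two parts are orthogonal in all the forms above.

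For $H=\Pi_-$, each bound on $k_-(\theta_\pm-\theta_-(\Gamma))$ equals $k_-(1-\sigma_\pm)$. The total is $k_-$ times
\[
k_+\int_0^\kappa(1-\sigma)\,d\sigma+k_-\int_0^1(1-\sigma)\,d\sigma=\frac{k-k_+(\kappa-1)^2}2=0.
\]

For $\tr H=0$, (\ref{eq:coord}) gives $\Phi=s\sum_iH_{ii}^2/p\le s\|h\|^2$. The off-diagonal entries of $\Pi_+$ and $\Sigma$ have a constant nonnegative product, and $\sum_{i\ne i'}H_{ii}H_{i'i'}\le0$. Hence $\mathcal E_+\le\Phi-\|h\|^2\le(s-1)\|h\|^2$. If $k_+=1$, the loss is at most $ky^2\|h\|^2/2$ and the gain is at least $\|h\|^2/2$. If $k_+=K$, after dividing by $K$, the loss is at most $a_*^2\|h\|^2/2$ and the gain is at least $\|h\|^2/2$. In both cases the gain covers the loss.

\subsubsection{Degree $m\ge2$, with $k_+=1$}
Discard the gains from (\ref{eq:direct}). By Lemma~\ref{lem:norm}, the levels $(\sigma,\sigma)$ give a gain of at least
\begin{equation}\label{eq:gain}
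\sum_l\frac{k-Ku_*^{l+1}}{l+1}\,C_l+\sum_{\nu\ge2}N_\nu.
\end{equation}
At level $(\sigma,1-u)$, distinct coordinates of $S-\mu$ have correlation $u$, and those of $\mu$ have correlation $1-u/\tau\in[-1,1]$. Mehler's formula and the Cauchy--Schwarz inequality give
\[
\mathcal E_+\le K\sum_lu^l|1-u/\tau|^{m-l}C_l.
\]
Since $d\sigma=K\,du$, the coefficient of $C_l$ in the loss on the third leg is at most $K^2u_*^{l+1}/(l+1)$. For $l=1$ it is at most $K^2u_*^2/4$. To see this, note that $\int_0^1z|1-xz|\,dz$ is convex in $x$, with values $1/6$ and $1/4$ at $x=1$ and $x=2$.

On the second leg, (\ref{eq:a}) gives $a\le(s-1)/y$ by concavity. Also $s\nu a^{\nu-1}-1\le((1+y)\nu-1)a^{\nu-1}$ and $\nu\le k$. By (\ref{eq:trace}) and Lemma~\ref{lem:norm}, the loss is at most
\[
\frac{ky^2}2C_1+ky\Big(1+y-\frac1k\Big)\sum_{\nu\ge2}N_\nu.
\]
We compare coefficients with (\ref{eq:gain}). For $N_\nu$, the gain suffices because $ky<1$. For $C_l$ with $l\ge2$, we need $Ku_*^{l+1}\le1$, which follows from (\ref{eq:params}). For $C_1$, we need
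\[
\tfrac12K^2u_*^2+Ku_*^2+ky^2\le k.
\]
The left side is below $1.85$ for $k=2$, below $2.37$ for $k=3$, and at most $k/2+4/3+1/4$ for $k\ge4$.

\subsubsection{Degree $m\ge2$, with $k_+=K\ge2$}
Discard the gains from (\ref{eq:direct}), and divide by the common factor $K$. The gain is at least
\begin{equation}\label{eq:gain2}
\sum_l\frac{C_l}{l+1}+\sum_{\nu\ge2}N_\nu.
\end{equation}
For $\sigma\ge1$, put $z=\kappa-\sigma$ and $\varrho=\max\{0,(1-z)/(1+Kz)\}$. Distinct coordinates of $S-\mu$ have correlation $\rho_1\in[-1/K,0]$, and those of $\mu$ have correlation $\rho_2\in[-1/K,\varrho]$. We have
\[
\mathcal E_+=\Phi-\frac1{Kp}\sum_{i\ne i'}\langle\psi_i,\psi_{i'}\rangle-\|h\|^2.
\]
For any $k$ vectors $c_i$, the sum $\sum_{i\ne i'}\langle c_i,c_{i'}\rangle$ lies between $-\sum_i\|c_i\|^2$ and $K\sum_i\|c_i\|^2$. Mehler's formula therefore gives $\mathcal E_+\le(1+\chi_m)\Phi-\|h\|^2$ for any $\chi_m$ that dominates both $-\rho_1^l\rho_2^{m-l}$ and $\rho_1^l\rho_2^{m-l}/K$ for $1\le l\le m$. We may take
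\[
\chi_2=\frac1K\max\{\varrho,K^{-2}\},\qquad
\chi_m=\frac1K\max\{\varrho,K^{-1}\}^{m-1}\le\chi_2\quad(m\ge3).
\]
Since $(1+\chi_2)s\le\kappa$, Lemma~\ref{lem:norm} yields
\[
\mathcal E_+\le(s-1+s\chi_2)C_1+\chi_m\sum_{l\ge2}C_l+\kappa\sum_{\nu\ge2}\nu a^{\nu-1}N_\nu.
\]
Appendix~\ref{app:int} shows that
\begin{equation}\label{eq:ints}
\int_1^\kappa s\chi_2\,d\sigma\le\frac{1-a_*^2}2,\qquad
\int_1^\kappa\chi_m\,d\sigma\le\frac1{m+1},\qquad
\kappa\int_1^\kappa\nu a^{\nu-1}d\sigma\le1\quad(\nu\ge2).
\end{equation}
Together with (\ref{eq:sint}), these show that (\ref{eq:gain2}) covers the loss. This proves case a).

\subsection{Proof of Proposition \ref{prop}, Case b)}

Here $C$ denotes a positive constant depending only on $k$. The source correlation is $\rho=1/2$ if $k_+=1$, and $\rho=-1/k$ otherwise. We use the path $(k+1,1)\to(k+1,0)\to0$, with monotonicity on the first leg. Fix $s_1\in(0,1/2]$, depending only on $k$, such that $v\ge0.9$ and $\omega\le p/4$ for $A=\{i\}$ at all levels $(\sigma,\sigma)$ with $\sigma\le s_1$. Take $\sigma_*\le s_1$ and $\varepsilon=1/2$.

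For $\sigma\le s_1$, apply Lemma~\ref{lem:transfer} at $(\sigma,\sigma)$ with $L_i=\mathcal PT_{\{i\}}$. For $\sigma>s_1$, apply it at $(\sigma,0)$ with
\[
L_i=\mathcal PT_{\{i\}}\quad(k_+=1),\qquad L_i=\mathcal P(I-T_{\{i\}^c})\quad(k_+=K\ge2).
\]
For both choices of $A$, direct calculation gives
\begin{equation}\label{eq:v}
v=1-\frac\sigma{2k},\qquad v_0=\frac{k-1}{2k},\qquad\Var(S_{i'}|S_A)\ge\frac12\Var\,S_{i'}\quad(i'\notin A).
\end{equation}
Thus $v\ge v_0$ exactly when $\sigma\le k+1$, and Lemma~\ref{lem:sim} applies. Since $1-\omega\ge v-v_0$, its Part 3) holds with
\[
\beta=1-\frac{k+1-\sigma}{4k}\ge\frac12.
\]

For $m=1$, we have $\mathcal E_+\le(\sigma-1)\|h\|^2$ when $\sigma\le s_1$, and $\mathcal E_+\le C\|h\|^2$ otherwise. For $q\le s_1$, the gain is at least $\|h\|^2/(Cq)$ and the loss is at most $C\|h\|^2$.

For $m\ge2$, project $h$ onto the sums of functions of single sources:
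\[
h=\sum_ig^{(i)}(S_i)+\xi,\qquad\E[\xi|S_i]=0\ \text{ for all }i.
\]
The matrix with unit diagonal and off-diagonal entries $\rho^m$ has least eigenvalue at least $1-2^{-m}$. Hence the $g^{(i)}$ are unique and take values in the range of $\Pi_-$. Let $G=\sum_i\|g^{(i)}\|^2$, and let $g_i$ be the $i$th coordinate of $g^{(i)}$. By Mehler's formula and (\ref{eq:coord}),
\begin{equation}\label{eq:G}
\|h\|^2\ge(1-2^{-m})G+\|\xi\|^2,\qquad\sum_i\|g_i\|^2\le pG.
\end{equation}
In every case $\psi_i=\mathcal P(g_i+\eta_i)$, where $\eta_i$ is $T_{\{i\}}\xi_i$ or $\xi_i-T_{\{i\}^c}\xi_i$.

Suppose $\sigma>s_1$. Lemma~\ref{lem:sim} gives
\[
\|\eta_i\|\le2\|\xi\|,\qquad|\langle g_{i'},\eta_i\rangle|\le\beta^{m/2}\|g_{i'}\|\|\xi\|\quad\text{for all }i,i'.
\]
(The inner product vanishes when $i'\in A$.) Also $|\langle g_i,g_{i'}\rangle|\le2^{-m}G$ for $i\ne i'$. Drop the projection $\mathcal P$, expand the square, and use (\ref{eq:G}). This gives $\mathcal E_+\le C(\beta^mG+\|\xi\|^2)$. Since $w\le s_1^{-2}$ and $\int_0^{k+1}\beta^md\sigma\le4k/(m+1)$, the loss is at most $C\mathcal N$, where
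\[
\mathcal N=\frac G{m+1}+\|\xi\|^2.
\]

Suppose $\sigma\le s_1$. Then $\langle g_i,\eta_i\rangle=0$, $\|\eta_i\|^2\le\omega\|\xi_i\|^2$, and $\|\E[g_i|Y]\|^2=v^m\|g_i\|^2$. Therefore
\[
\|\psi_i\|^2=\|g_i\|^2+\|\eta_i\|^2-\|\E[g_i+\eta_i|Y]\|^2\le\Big(1-\frac{v^m}2\Big)\|g_i\|^2+2\omega\|\xi_i\|^2.
\]
By (\ref{eq:G}) and the choice of $s_1$,
\[
-\mathcal E_+\ge\Big(\frac{v^m}2-2^{-m}\Big)G+\frac12\|\xi\|^2\ge\frac{v^m}6G+\frac12\|\xi\|^2.
\]
If $q\le s_1$, then on $[0,q]$ we have $w\ge1/(4q^2)$ and $v\ge1-\sigma/q$. The gain is thus at least $\mathcal N/(Cq)$.

The constants do not depend on $m$, $n$, or the code. Hence the gain covers the loss in every degree once $q\le q_k$, for a suitable $q_k>0$. This completes the proofs of Proposition~\ref{prop} and Theorem~\ref{thm:2}.

\section{Proof of Theorem \ref{thm:3}}\label{sec:ach}

For Part 1), put $z=\lambda_-/(\lambda_-+q)$. Since $\lambda_{X,+}=0$, $z$ is proportional to $\gamma_X-d_\ell$, and
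\[
2\ell\,\overline r^{(\ell)}=k_+\log\big(1+(\lambda_+/\lambda_--1)z\big)-\ell\log(1-z).
\]
The second derivative at $z=0$ is $\ell-k_+(\lambda_+/\lambda_--1)^2<0$. So $\overline r^{(\ell)}$ is strictly concave near $\gamma_X$, and timesharing improves on it.

For Part 2), let $V=S+Q$, where $Q$ is independent Gaussian noise with covariance $qI$. Let $P=(\Gamma_S+qI)^{-1}$. Then $I(S;V)=\ell\,\overline r^{(\ell)}(d_\ell)$, and $\Pi_-V$ suffices to attain distortion $d_\ell$.

Put $\delta=\mathbf 1$ if $\rho_S>0$, and $\delta=(1,-1,0,\dots,0)^T$ otherwise. Let $A$ be the support of $\delta$, and let $E=\delta^TP\delta$. Note that $\Pi_-\delta=0$. In both cases the hypothesis is equivalent to $P_{11}>E$. We claim that
\begin{equation}\label{eq:exp}
\delta'^TP\delta'>E\quad\text{for all }\delta'\in\{0,\pm1\}^\ell\setminus\{0,\pm\delta\}\text{ supported on }A.
\end{equation}
If $\rho_S<0$, the possible values are $P_{11}$ and $4P_{11}-E$. If $\rho_S>0$, then among vectors with $j$ nonzero entries the form is minimized exactly by those of constant sign. This minimum is concave in $j$, equal to $P_{11}$ at $j=1$, and equal to $E$ at $j=\ell$. This proves (\ref{eq:exp}).

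Let $L$ be large. For $i\in A$, let $B_i$ be the indicator of $|\delta_iV_i-L|\le1$, and put $B_i=0$ for $i\notin A$. Define
\[
U_i=V_i-2L\delta_iB_i,\qquad\tilde B=(B_i-B_1)_{i\in A}.
\]
The pair $(U,B)$ is equivalent to $V$. Since $\Pi_-\delta=0$, the pair $(U,\tilde B)$ determines $\Pi_-V$.

We first show that distortion $d_\ell$ is attainable at sum rate
\begin{equation}\label{eq:AH}
I(S;U)+|A|\,H(\tilde B|U)=I(S;V)-H(B|U)+H(B|U,S)+|A|\,H(\tilde B|U).
\end{equation}
Replace each $U_i$, and then each $S_i$, by a sufficiently fine finite quantization. By martingale convergence, this increases the rate and the distortion by arbitrarily little. Berger--Tung coding at any sum rate above $I(S;U)$ delivers codewords $U_i^n$ that are, with high probability, jointly typical with the sources \cite{Berger,Tung,HK}.

Encoder $i\in A$ then draws $B_i^n$ memorylessly from the conditional law of $B_i$ given $(S_i,U_i)$, which preserves joint typicality. It sends the image of $B_i^n$ under a common random linear map over $\mathbb F_3$, of rate slightly above $H(\tilde B|U)$. By linearity, the decoder obtains the images of the sequences $B_i^n-B_1^n$. It recovers these sequences by joint typicality with $U^n$, as in \cite{KM,AH}, and estimates $X$ letter by letter. Fixing the randomness gives a deterministic code.

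It remains to compare the last three terms of (\ref{eq:AH}). On the cube $\max_i|u_i+L\delta_i|\le1$, the value $U=u$ is compatible both with $B=0$ and with $B_i=1$ for all $i\in A$. Both joint densities are at least $e^{-L^2E/2-O(L)}$. Hence
\[
H(B|U)\ge e^{-L^2E/2-O(L)}.
\]
A distribution $(\pi_x)$ on a fixed finite set has entropy at most a constant times $\sum_{x\ne x'}\sqrt{\pi_x\pi_{x'}}$. The Bhattacharyya coefficient between the law of $V$ and its shift by $2L\delta'$ is $e^{-L^2\delta'^TP\delta'/2}$. Two values of $B$ with different values of $\tilde B$ correspond to a shift with $\delta'$ as in (\ref{eq:exp}). Consequently
\[
H(\tilde B|U)=O(e^{-L^2E'/2})\quad\text{for some }E'>E.
\]
In the same way,
\[
H(B|U,S)\le\sum_iH(B_i|U_i,S_i)=O(e^{-L^2/(2q)}),
\]
and $1/q>P_{11}>E$. For large $L$, the sum rate (\ref{eq:AH}) is therefore strictly below $I(S;V)$. This proves Theorem~\ref{thm:3}.

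\section{Conclusion}\label{sec:conc}

For nonsingular exchangeable Gaussian sources, we have found the two correlation thresholds that govern the optimality of the Gaussian Berger--Tung rate for all signals. Timesharing is responsible for the first threshold, and structured codes for the second.

We have not determined the rate-distortion function for all parameters. When $\rho_S$ satisfies (\ref{eq:range2}) but not (\ref{eq:range1}), a natural conjecture is that $r^{(\ell)}$ is the lower convex envelope of $\overline r^{(\ell)}$. We have proved this only at the distortions covered by Theorem~\ref{thm:2}, and the constant $\epsilon_k$ there has not been optimized. Outside (\ref{eq:range2}), the optimal structured scheme for $\lambda_{X,+}=0$ remains unknown.

\appendices
\section{Proof of Lemma \ref{lem:sim}}\label{app:sim}

Normalize $\Var\,\zeta=1$, and let $c=\Cov(S_{A^c},\zeta)$. Then $c^T\Cov(S_{A^c})^{-1}c=v_0\le v$. Hence we can set $S'=c\hat\zeta/v+N$, with independent Gaussian noise $N$ chosen so that $\Cov(S')=\Cov(S_{A^c})$. By symmetry, $\Cov(S_i,\hat\zeta)=v/|A|$ for $i\in A$. Thus $\Cov(S',S_i)=c/|A|=\Cov(S_{A^c},S_i)$, and $(S_A,S')$ has the law of $S$.

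Part 1) follows because the messages of the encoders in $A^c$ can be computed from $S'$.

The variables $\E[\zeta|S']$, $\hat\zeta$, and $\zeta$ form a Gaussian martingale with variances $v_0$, $v$, and $1$. Given $S_A$, the largest squared correlation between $S'$ and $\hat\zeta$ is therefore that of a Brownian bridge at times $v_0$ and $v$, which is $\omega$. Since $T_AF=\E[F(S_A,S')|S_A,\hat\zeta]$, Gebelein's theorem gives Part 2).

For Part 3), $S'$ depends on $S$ only through $\hat\zeta$. Given $S_A$, it thus explains at most a fraction $\omega$ of the residual variance of $S_i$. Hence $\Var\,\E[S_i|S_A,S']\le\beta\,\Var\,S_i$, and so $\|\E[g|S_A,S']\|^2\le\beta^m\|g\|^2$. Now apply the Cauchy--Schwarz inequality to $\langle g,T_AF\rangle=\langle g,F(S_A,S')\rangle$.

\section{Proof of Lemma \ref{lem:norm}}\label{app:norm}

Put $F=h_i$. Let $\tilde\mu$ be any variable, jointly Gaussian with $S$, that separates $S_i$ from the other sources and satisfies $\E[S_i|\tilde\mu]=\tilde\mu$ and $\Var(S_i|\tilde\mu)=s$. Then $(S_i,\tilde\mu,S_{\{i\}^c})$ has the law of $(S_i,\mu_i,S')$. We may therefore identify $\psi_i$ with $\E[F|S_i,\tilde\mu]-\E[F|\tilde\mu]$.

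For $s\le1$, take $\tilde\mu=U_i+W_i'$, where $W_i'$ is a summand of variance $1-s$ in an independent splitting of $W_i$. Then $\psi_i$ is the conditional expectation of $\E[F|U,W_i]-\E[F|U,W_i']$ given $(S_i,\tilde\mu)$. In this difference, the squared norm of each term of $F_{\{i\}}$ of degree $l$ in $W_i$ is multiplied by $1-(1-s)^l$, and all other terms of $F$ vanish. At $s=1$, conditioning on $(W_i,U_i)$ preserves the degree in $W_i$. Summing over $i$ and using (\ref{eq:coord}) proves the first two claims.

For $s\ge1$, split off from each $W_{i'}$, $i'\ne i$, a summand $W'_{i'}$ of variance $a$. Let $\tilde Y=(U_{i'}+W'_{i'})_{i'\ne i}$ and $\tilde\mu=\E[S_i|\tilde Y]$. The variable $\eta=U_i-\tilde\mu$ has the variance displayed in (\ref{eq:a}). Moreover, $S_i=\tilde\mu+\eta+W_i$, and $\tilde Y$, $\eta$, and $W_i$ are independent. Set
\[
G=\E[F|S_i,\tilde Y]=\E[F|U,W_i,W'],\qquad G_0=\E[G|\eta,\tilde Y]=\E[F|U,W'].
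\]
Since $\psi_i$ is a conditional expectation of $G-\E[G|\tilde Y]$,
\[
\|\psi_i\|^2\le\|G-G_0\|^2+\|G_0-\E[G_0|\tilde Y]\|^2.
\]
The first term is at most $\sum_{A\ni i}a^{|A|-1}\|F_A\|^2$. By the Poincar\'e inequality, the second is at most $(s-1)\|\nabla_\eta G_0\|^2$.

Now $G$ depends on $\eta$ and $W_i$ only through their sum. Hence $\nabla_\eta G_0=\E[\nabla_{W_i}G|\eta,\tilde Y]$, whose squared norm equals that of the component of $G$ of degree one in $W_i$. This is at most the squared norm of the corresponding component of $F_{\{i\}}$ plus $\sum_{A\ni i,\,|A|\ge2}a^{|A|-1}\|F_A\|^2$. Summing over $i$ and using (\ref{eq:coord}) completes the proof.

\section{Proof of (\ref{eq:ints})}\label{app:int}

Here $K\ge2$, $\tau^2=K/k$, and $z$ ranges over $[0,1/\tau]$. We have $\varrho\ge K^{-2}$ exactly when $z\le1-1/K$. On the complementary range, $s\le\tau+1/k$. Put
\[
I_1=\int_0^{1-1/K}\varrho\,dz=\frac{k\log K-K+1}{K^2},\qquad I_2=\frac{1/\tau-1+1/K}{K^2}.
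\]
Then
\[
K\int_1^\kappa\chi_2\,d\sigma=I_1+I_2,\qquad
K\int_1^\kappa s\chi_2\,d\sigma\le(\tau+\tau^2)I_1+(\tau+1/k)I_2.
\]
For $k=3$, we have $I_1<0.27$ and $I_2<0.182$, and the last bound is below $0.61$. For $k\ge4$, the function $\varrho$ decreases with $K$, so $I_1\le\int_0^1(1-z)/(1+3z)\,dz<0.283$. Also $I_2<0.055$. The last bound is then below $2(0.283)+1.25(0.055)<0.64$. On the other hand,
\[
K(1-a_*^2)/2=\tau-1/(2k)>0.64\qquad(k\ge3).
\]
This proves the first inequality.

The same numbers give $\int\chi_2\,d\sigma<1/4$, which proves the second inequality for $m=2,3$. For $m\ge4$, use $\varrho\le1/(1+3z)$ and $1/\tau<5/4$ to obtain
\[
\int_1^\kappa\chi_m\,d\sigma\le\frac1{6(m-2)}+\frac54\,2^{-m}\le\frac1{m+1}.
\]

Finally, where $a>0$, (\ref{eq:a}) gives $d\sigma=K(\tau+Ka)^{-2}da\le da/(4\tau a)$. Therefore, for $\nu\ge2$,
\[
\kappa\int_1^\kappa\nu a^{\nu-1}d\sigma\le\frac{\kappa a_*}{2\tau}=\frac{(1+\tau)(\tau^2+\tau-1)}{2\tau^3}\le1.
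\]
The last step is equivalent to $(1-\tau)(1+\tau-\tau^2)\ge0$.

\end{document}
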